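# Chase termination with equality: a short proof by retraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carral and Urbani's main theorem says that the restricted chase of a set of existential rules with equality terminates if it terminates for the standard equality axiomatisation, or for some singularisation. We prove both cases by one short induction. Its invariant is that the original instance is a retract of the axiomatised one, up to equality. The proof also handles fairness, which closes a gap in the original argument.

## 1. Background and contribution

The chase can treat equality by merging terms, or as an ordinary predicate governed by axioms. The two usual axiomatisations are the *standard* one and Marnette's *singularisation* [8].

Grahne and Onet [6] proved that termination transfers from an equality-free rewriting back to the original rules. Calautti et al. [1] also discuss the soundness of such simulations. Carral and Urbani [3, Theorems 1 and 3] state the following result for the restricted chase without the unique name assumption. They credit [6] with an earlier version of the standard case.

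**Theorem 1.** *Let R be a finite set of existential rules with equality, and let R′ be its standard axiomatisation or any one of its singularisations. If the chase of R′ terminates on every database, then so does the chase of R.*

The proof in [3] is the only detailed proof of both cases that I know. It uses two separate simulations with different invariants. The standard case needs least representatives of equality classes, two lemmas about them, and a nested induction. The singularised case needs a separate sequence of rewritings with a three-part invariant. Both conclude by asserting that a terminating chase has only finitely many reachable instances. That assertion is false, because termination constrains only *fair* runs (Section 5).

We prove the following statement, which gives Theorem 1 by contraposition.

**Theorem 2.** *For every database F, if R has an infinite fair run from F, then so does R′.*

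**What is new** is the proof. It uses one invariant and one induction for both axiomatisations. It needs no lemmas on representatives, no nested induction and no count of reachable instances, and it invokes no outside result. It also gives the theorem for the Datalog-first chase.

Copying steps and reflecting their applicability along a homomorphism are ideas already used in [3]. Extending a homomorphism across a chase step is classical [4]. The change here is to ask only for a retraction, where [3] maintains an exact quotient. This leaves room for the extra steps that fairness requires.

## 2. Definitions

**Rules.** Rules contain no constants or function symbols. A rule is either a *TGD* $\beta\to\exists\bar w\,\eta$ or an *EGD* $\beta\to x\approx y$. Here $\beta$ and $\eta$ are conjunctions of equality-free atoms, and $x,y$ occur in $\beta$. We write the head of an EGD as $\eta=\mathrm{Eq}(x,y)$, with $\bar w$ empty.

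An *instance* $I$ is a finite set of ground atoms, and $\operatorname{dom}I$ is the set of their arguments. Maps act on atoms argument by argument. A *database* for $R$ is an equality-free instance over constants and the predicates of $R$.

**The restricted chase.** A *trigger* in $I$ is a pair $(\rho,\sigma)$, where $\sigma$ maps the body of the rule $\rho$ into $I$. A TGD trigger is *satisfied* if $\sigma$ extends to map the head into $I$. An EGD trigger is satisfied if $\sigma x=\sigma y$. Any other trigger is *active* and may be *fired*:

- For a TGD, add the instantiated head, using for $\bar w$ distinct terms that have not occurred before.
- For an EGD, replace the larger of $\sigma x,\sigma y$ by the smaller, in a fixed well-order on terms.

A *run* from $F$ is a sequence of instances obtained from $F$ by successive firings. An infinite run is *fair* if each pair $(\rho,\sigma)$ is an active trigger in only finitely many of its instances. The chase *terminates* on $F$ if there is no infinite fair run from $F$.

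In [3], new terms have Skolem names. Section 4 checks that this makes no difference.

**Axiomatisations.** The *equality axioms* are the following TGDs. Here $P$ ranges over the predicates of $R$ other than equality, and $j$ over the positions of $P$.

- Reflexivity: $P(x_1,\dots,x_n)\to\bigwedge_j\mathrm{Eq}(x_j,x_j)$.
- Symmetry and transitivity of $\mathrm{Eq}$.
- Replacement: $P(\dots,x_j,\dots)\wedge\mathrm{Eq}(x_j,y)\to P(\dots,y,\dots)$.

For each rule $\rho=(\beta\to\exists\bar w\,\eta)$ of $R$, the set $R'$ contains a TGD $\rho'=(\beta'\to\exists\bar w\,\eta)$, in which $\mathrm{Eq}$ is an ordinary predicate.

- In the *standard axiomatisation*, $\beta'=\beta$, and the remaining rules of $R'$ are all the equality axioms.
- In a *singularisation*, $\beta'$ keeps one occurrence of each variable $x$ of $\beta$. Every other occurrence is replaced by a new variable $x'$ of its own, and $\mathrm{Eq}(x,x')$ is added to the body. The remaining rules of $R'$ are the equality axioms other than replacement.

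## 3. Proof of Theorem 2

We write $A$ for instances in a run of $R$, and $B$ for instances in a run of $R'$. Put
$$A^{=}=A\cup\{\mathrm{Eq}(t,t):t\in\operatorname{dom}A\}.$$
A trigger of either kind is satisfied in $A$ exactly when it extends to map its head into $A^=$.

Let $\sim$ be the equivalence relation on $\operatorname{dom}B$ generated by the Eq-atoms of $B$. Let $[B]$ consist of all atoms obtained from atoms of $B$ by replacing arguments with $\sim$-equivalent terms.

Triggers move between the two sides as follows.

**(Down)** *Suppose $h(B)\subseteq A^=$ and $(\rho',\tau)$ is a trigger in $B$. Then $h\tau$, restricted to the variables of $\beta$, gives a trigger of $\rho$ in $A$, called its shadow. If $(\rho',\tau)$ is satisfied, so is its shadow.*

Indeed, each body atom $\mathrm{Eq}(x,x')$ forces $h\tau x=h\tau x'$, so $h\tau$ maps $\beta$ into $A$. The two rules have the same head, so $h$ maps witnesses to witnesses.

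**(Up)** *Suppose $B$ satisfies the equality axioms of $R'$ and $\sigma\beta\subseteq[B]$. Then $B$ has a trigger $(\rho',\tau)$ with $\tau x\sim\sigma x$ for every variable $x$ of $\beta$.*

Indeed, Eq then coincides with $\sim$. In the standard case, replacement gives $\sigma\beta\subseteq B$, so take $\tau=\sigma$. For a singularisation, choose for each atom $\alpha$ of $\beta$ an atom of $B$ that agrees with $\sigma\alpha$ up to $\sim$. These choices define $\tau$, because each variable of $\beta'$ occurs exactly once outside the Eq-atoms. The Eq-atoms are matched because $\tau x\sim\sigma x\sim\tau x'$.

### The construction

Let $F=A_0,A_1,\dots$ be an infinite fair run of $R$. We build a run of $R'$ in rounds $i=0,1,\dots$, writing $B$ for its current instance. At the start of round $i$, with $A=A_i$, we have a map $h:\operatorname{dom}B\to\operatorname{dom}A$ such that
$$h(B)\subseteq A^=,\qquad A\subseteq[B],\qquad h\text{ fixes }\operatorname{dom}A\text{ pointwise}.\tag{$*$}$$
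In words, $h$ retracts $[B]$ onto $A$ when Eq is read as equality. Initially $B=F$ and $h$ is the identity.

Let $(\rho,\sigma)$ be the trigger fired from $A_i$ to $A_{i+1}$. Round $i$ has three steps.

**1. Catch up.** List the finitely many triggers in $B$ whose shadows are satisfied in $A$. Fire each in turn if it is still active, using new terms that occur nowhere in the given run. Extend $h$ by sending these terms to the witnesses that satisfy the shadow. This preserves $(*)$.

**2. Saturate.** Fire the equality axioms of $R'$ until all are satisfied. This stops because they create no terms. It preserves $(*)$ because $A^=$ satisfies them.

**3. Copy.** Since $\sigma\beta\subseteq A\subseteq[B]$, (Up) gives a trigger $(\rho',\tau)$ with $\tau x\sim\sigma x$ for all variables $x$ of $\beta$. By $(*)$, $h$ is constant on $\sim$-classes and fixes each $\sigma x$. So the shadow of $(\rho',\tau)$ is the active trigger $(\rho,\sigma)$. By (Down), $(\rho',\tau)$ is active too.

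Fire it, using for $\bar w$ the same new terms as the given run. These have not yet occurred in $B$. Extend $h$ by the identity on them.

Let $H$ be the instantiated head of $\rho$ in the given step. The head just added to $B$ agrees with $H$ up to $\sim$, and $h$ maps it onto $H$. Hence now
$$h(B)\subseteq A^=\cup H,\qquad A\cup H\subseteq[B].$$

- If $\rho$ is a TGD, then $A_{i+1}=A\cup H$, so $(*)$ holds for $A_{i+1}$.
- If $\rho$ is an EGD, then $H=\{\mathrm{Eq}(\sigma x,\sigma y)\}$ and $A_{i+1}=g(A)$, where $g$ merges these two terms. Replace $h$ by $gh$. The three parts of $(*)$ hold for $A_{i+1}$ because, respectively, $g(A^=\cup H)=A_{i+1}^=$, we now have $\sigma x\sim\sigma y$, and $g$ fixes $\operatorname{dom}A_{i+1}\subseteq\operatorname{dom}A$.

### The run is infinite and fair

It is infinite because Step 3 fires a trigger in every round.

Since $B$ only grows, a satisfied trigger stays satisfied. So for fairness it suffices to show that every trigger is eventually satisfied. Step 2 ensures this for the equality axioms.

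Consider any other trigger. The value of $h$ on a term changes only through a merge, which decreases it in a well-order. So from some round on, the shadow of our trigger is one fixed trigger of every $A_i$. The given run is fair, so this shadow is satisfied in all sufficiently late $A_i$. Our trigger is satisfied after Step 1 of any such round. ∎

## 4. Skolem names

In [3], the term created for an existential variable $w$ is $f_w(\sigma\bar x)$. Here $\bar x$ is the *frontier*, the list of variables shared by body and head, and $f_w$ is specific to $w$ and its rule. Merges replace whole arguments only. They follow a total order in which shallower terms come first. This is a well-order, since the signature is finite.

Two checks show that Theorem 2 holds under these conventions.

*Every Skolem-named run is a run in our sense.* Otherwise, take the first step that creates a term $f_w(\bar t)$ which has already been an argument. An earlier step must have fired the same rule with the same frontier values $\bar t$. None of these values was merged away in between, since it would have had to be created again, at an earlier offending step. So the intervening merges fix $\bar t$ and carry the head added by the earlier step to a witness for the later trigger. That trigger was therefore not active, a contradiction.

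*Every run of $R'$ can be given Skolem names.* Rename the created terms in order of creation. In a run without merges, no rule fires twice with the same frontier values, because the first firing satisfies the second trigger. By induction the renaming is injective. It therefore preserves active triggers and fairness.

This completes the proof of Theorem 1 exactly as stated in [3].

## 5. Complements

Nothing in this section is needed for the proof.

### Why fairness needs an argument

The appendix of [3] infers from termination that only finitely many instances occur in chase sequences. This is step 4 of the set-up for its Theorem 1, and step 5 for its Theorem 3. However, fairness is known to affect termination for rules with several head atoms [2, 5].

The following variant of the "emergency brake" of [7] (see also [2]) refutes the inference under the full hypothesis of Theorem 1:
$$P(x,y)\to\exists z\;P(z,y)\wedge E(x,z)\wedge E(z,y),$$
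$$P(x,y)\to P(y,y)\wedge E(y,y).$$
Both axiomatisations merely add equality axioms to these rules.

From $\{P(a,b)\}$, the first rule alone can fire arbitrarily often. Indeed, the only $E$-successor of the newest term is $b$, and $P(b,b)$ is absent. Each such finite run can be continued fairly, so infinitely many instances occur in chase sequences.

Yet both axiomatisations terminate on every database, even one containing Eq-facts. Suppose there were an infinite fair run. A created term is never equated with another term, so the second argument of $P$ is always a constant. Go to a point after which no atom over constants alone is added.

From then on, consider any atom $P(n,d)$ with $n$ a created term. The term $n$ was created together with $P(n,c)$ and $E(n,c)$, where $c=d$ or, in the standard case, $c\sim d$. Fairness forces $P(c,d)$ and $E(c,d)$ to appear, so they are already present. Thus $z=c$ satisfies the first rule on $P(n,d)$.

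That rule can now fire only on the finitely many atoms over constants. So finitely many terms are created and the run is finite, a contradiction.

### Why a retraction is the right invariant

Take the rules $S(x,y)\to x\approx y$ and $P(x)\to\exists z\,E(x,z)$, with database $\{S(a,b),P(a),E(b,c)\}$. Merging first ends the chase with two terms. The singularisation must still fire the second rule on $P(a)$, and it ends with three Eq-classes.

So a fair simulation cannot in general keep $B/{\sim}$ isomorphic to $A$. The invariant $(*)$ simply sends the extra term to $c$.

### The Datalog-first chase

A run is *Datalog-first* if it fires a rule with existential variables only when all existential-free rules, including EGDs, are satisfied.

**Corollary 3.** *If R has an infinite fair Datalog-first run from F, then so does R′.*

*Proof.* Call a round *generating* if its rule $\rho$ has existential variables. There are infinitely many generating rounds, since without new terms only finitely many merges and additions are possible. Perform Step 1 only in these rounds. The fairness argument is unchanged.

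In a generating round, $A$ satisfies the existential-free rules of $R$, so $A^=$ satisfies those of $R'$. As in Step 2, saturating $B$ under all these rules stops and preserves $(*)$. In such a round, do this before examining each listed trigger in Step 1, and again in Step 2. Every firing with existential variables now comes directly after such a saturation. ∎

## References

1. M. Calautti, S. Greco, C. Molinaro, I. Trubitsyna. Exploiting equality generating dependencies in checking chase termination. *PVLDB* 9(5):396–407, 2016.
2. D. Carral, L. Gerlach, L. Larroque, M. Thomazo. Restricted chase termination: you want more than fairness. *Proc. ACM Manag. Data* 3(2), Article 109, 2025. arXiv:2505.16551.
3. D. Carral, J. Urbani. Checking chase termination over ontologies of existential rules with equality. *AAAI* 2020. Version with proofs: arXiv:1911.10981.
4. R. Fagin, P. Kolaitis, R. Miller, L. Popa. Data exchange: semantics and query answering. *Theoretical Computer Science* 336(1):89–124, 2005.
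5. T. Gogacz, J. Marcinkowski, A. Pieris. All-instances restricted chase termination. *PODS* 2020. arXiv:1901.03897.
6. G. Grahne, A. Onet. Anatomy of the chase. *Fundamenta Informaticae* 157(3):221–270, 2018. See also *The data-exchange chase under the microscope*, arXiv:1407.2279, §4.1.
7. M. Krötzsch, M. Marx, S. Rudolph. The power of the terminating chase. *ICDT* 2019.
8. B. Marnette. Generalized schema-mappings: from termination to tractability. *PODS* 2009.
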